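\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EW}{\mathfrak{E}_W}
\newcommand{\LK}{\mathfrak{L}_K}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Weighted geodesics and heteroclinic connections]{A short way to weighted geodesics and heteroclinic connections in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
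We give a short proof of the theorem of Monteil and Santambrogio on the existence of curves minimizing $\int K(\gamma)|\dot\gamma|\d t$ in a complete metric space, for a lower semicontinuous weight $K$ with finitely many zeros, under their compactness assumption. We treat the problem as a minimal time problem with the speed limit $|\dot\gamma|\le 1/K(\gamma)$, which is preserved by uniform convergence. No semicontinuity of the length and no comparison between different notions of length are needed. Heteroclinic connections follow by a change of variables. We also give one direct proof for the two main applications of the theorem, namely the double connections of Alama-Bronsard-Gui and of Schatzman, under the weak assumptions of Monteil and Santambrogio.
\end{abstract}

\maketitle

\section{Introduction}

Given a potential $W\ge0$ on a metric space $X$, a heteroclinic connection between two zeros of $W$ is a curve which tends to them at $\pm\infty$ and minimizes the action
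\[
\EW(\gamma):=\int_\R\Big(\frac12|\dot\gamma|^2(t)+W(\gamma(t))\Big)\d t .
\]
For $K=\sqrt{2W}$, Young's inequality gives
\begin{equation}\label{young}
\EW(\gamma)\ge\LK(\gamma):=\int K(\gamma(t))\,|\dot\gamma|(t)\d t,
\end{equation}
with equality if $|\dot\gamma|=K(\gamma)$ a.e. One can therefore look for a curve of least $K$-length and choose its parametrization afterwards. This was done for continuous weights in locally compact spaces in \cite{MS1,ZS}. The main theorem of Monteil and Santambrogio in \cite{MS} (Theorem 3 there, with its consequence, Theorem 9) allows $X$ to be infinite dimensional and $K$ to be only lower semicontinuous, as required by applications to PDEs. See also \cite[Appendix A]{RSSS} for weights $K\ge1$.

In \cite{ZS} and in \cite{MS}, most of the proof is a study of the functional $\LK$. One shows that it coincides with lengths defined through subdivisions, and that it is lower semicontinuous. In \cite{MS} one also needs an auxiliary metric, associated with $\min\{K,1\}$, to obtain equicontinuity. The purpose of this paper is to show that all this can be skipped.

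Let us read the $K$-length as a travel time. The problem is then to arrive as early as possible while obeying the following rule: \emph{as long as $K\ge c$, the curve is $1/c$-Lipschitz}. This rule provides the compactness required by Ascoli's theorem, and it passes to the limit because the sets $\{K>c\}$ are open. The limit curve arrives at the optimal time, so it is a geodesic. The whole proof takes one page.

The main application in \cite{MS} concerns a potential $W$ on $\R^n$ with two distinct heteroclinic connections $z^\pm$ between two wells $a^\pm$. One looks for $u:\R^2\to\R^n$ and $c^\pm\in\R$ such that
\begin{equation}\label{system}
\begin{cases}
\Delta u=\nabla W(u)&\text{in }\R^2;\\
u(x_1,x_2)\to a^\pm&\text{as }x_1\to\pm\infty,\text{ uniformly in }x_2;\\
u(x_1,x_2)\to z^\pm(x_1-c^\pm)&\text{as }x_2\to\pm\infty,\text{ uniformly in }x_1.
\end{cases}
\end{equation}
Solutions were found by Alama, Bronsard and Gui \cite{ABG} under a symmetry assumption, and by Schatzman \cite{Sch} under a spectral assumption. Other proofs of the second result are due to Fusco \cite{Fus} and to Smyrnelis \cite{Smy}. Both assume nondegenerate wells, $\liminf_{|x|\to\infty}W(x)>0$ and a further condition at infinity. The statements of \cite{MS} allow $W$ to tend to $0$ at infinity and, in the symmetric case, to have degenerate wells. Their deduction from the abstract theorem is long, so we reprove them too. As in \cite{Smy}, we minimize the energy directly. We need neither the projection on funnels, the mollification, the quotient space and the second order estimate of \cite{MS}, nor the counting of transitions of \cite{Smy}.

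The paper is organized as follows. Section \ref{secCurves} fixes the notation. Section \ref{secGeod} contains the proof of the main theorem, and Section \ref{secHet} deduces the existence of heteroclinic connections. The reader interested only in the abstract result can stop there. In Section \ref{secDouble} we construct a minimizer for the planar problem, with and without symmetry at once. Sections \ref{secSym} and \ref{secAsym} identify its limits in the two cases.

Several ingredients are borrowed. Parametrization by $K$-length is used in \cite{ZS}, and passing to the limit in a constraint on the velocity is the classical approach to time optimal control \cite{Fil}. The approximation by sublevel sets of $K$, the removal of loops and the comparison with chords come from \cite{MS}. Lemmas \ref{stability} and \ref{coercive} are versions of known results (see \cite[Lemmas 25 and 32]{MS} and \cite[Lemma 4.5]{Sch}), and exponential convergence in the asymmetric case is known under stronger assumptions \cite{Sch,Fus,Smy}. We also use the barrier of Keller and Osserman \cite{Kel,Oss} and a level set argument of De Giorgi type \cite[Chapter 2]{LU}. All these ingredients are proved below; only textbook facts are quoted.

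To summarize, we give shorter proofs of:
\begin{itemize}
\item the existence of weighted geodesics, \cite[Theorem 3]{MS}, without assuming that $X$ is a length space (Theorem \ref{geodesic});
\item the existence of heteroclinic connections, \cite[Theorem 9]{MS} (Theorem \ref{heteroclinic}; see Remark \ref{notLip} for a necessary correction of that statement);
\item the existence of double connections, \cite[Theorems 23 and 28]{MS} (Theorems \ref{ABG} and \ref{Schatzman}).
\end{itemize}

\section{Curves and weighted length in metric spaces}\label{secCurves}

Let $(X,d)$ be a metric space, where $d$ may take the value $+\infty$, and let $K:X\to[0,+\infty]$ be a Borel function.

\medskip
\paragraph{\bf Curves} A curve is a continuous map $\gamma$ from an interval $I$ to $X$. We write $\gamma:x\mapsto y$ if its values, or limits, at the ends of $I$ are $x$ and $y$. We write $\gamma\in AC_{ploc}(I,X)$ (resp. $\Lip_{ploc}(I,X)$) if $\gamma$ is locally absolutely continuous (resp. locally Lipschitz) outside a finite subset of $I$. In this case the metric derivative $|\dot\gamma|(t)=\lim_{s\to t}d(\gamma(s),\gamma(t))/|s-t|$ exists a.e., and $d(\gamma(s),\gamma(t))\le\int_s^t|\dot\gamma|$ for $s\le t$ (see \cite{AT}).

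\medskip
\paragraph{\bf Weighted length} For such curves $\LK(\gamma)$ is defined by \eqref{young}, with $\infty\times0=0$, and we set
\[
d_K(x,y):=\inf\{\LK(\gamma)\;:\;\gamma\in AC_{ploc}(I,X),\ \gamma:x\mapsto y\}.
\]
Clearly, for $c>0$,
\begin{equation}\label{basic}
K\circ\gamma\ge c\ \text{ on }(s,t)\quad\Longrightarrow\quad c\,d(\gamma(s),\gamma(t))\le\LK(\gamma_{|[s,t]}).
\end{equation}

\begin{remark}
The convention in \cite{MS} is $\infty\times0=\infty$. It gives the same $d_K$, since every nonconstant curve in $AC_{ploc}$ can be reparametrized so that $|\dot\gamma|>0$ a.e. (drop the constant pieces; on each other piece use arc length, composed with a diffeomorphism defined on a bounded interval). The minimizer constructed below has $K(\gamma)<\infty$ a.e., so Theorem \ref{geodesic} holds with either convention.
\end{remark}

\section{Existence of geodesics in weighted metric spaces}\label{secGeod}

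We fix $x^\pm\in X$ and make the following assumptions:
\begin{description}
\item[(H1)] $(X,d)$ is complete;
\item[(H2)] $K$ is lower semicontinuous and $\Sigma:=\{K=0\}$ is finite;
\item[(H3)] there is $F\subset X$ such that $F\cap\{K\le c\}$ is compact for every $c<\infty$, and such that $d_K(x^-,x^+)$ is the infimum of $\LK$ over the curves $\gamma:x^-\mapsto x^+$ in $AC_{ploc}([0,1],F)$.
\end{description}

\begin{theorem}\label{geodesic}
If $D:=d_K(x^-,x^+)<\infty$, there exists $\gamma\in\Lip_{ploc}([0,D],X)$ such that $\gamma:x^-\mapsto x^+$ and $\LK(\gamma)=D$. Moreover, $K(\gamma)|\dot\gamma|=1$ a.e., and $\gamma$ visits each point of $\Sigma$ at most once.
\end{theorem}

\begin{proof}
\textsc{$\bullet$ Step 1: a modulus of continuity.} We claim that for every $\ve>0$ there is $\delta>0$ such that any curve in $F$ joining two points $x,y$ with $d(x,y)\ge\ve$ has $K$-length at least $\delta$.

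Set $N=\#\Sigma$ and $\eta=\ve/(3N+3)$. By {\bf (H2)} and the compactness of $F\cap\{K\le1\}$, there is $c>0$ such that $K\ge c$ on $F\cap\{d(\cdot,\Sigma)\ge\eta\}$. One of the $N+1$ shells $\{3i\eta<d(x,\cdot)<3(i+1)\eta\}$, $0\le i\le N$, contains no point of $\Sigma$. The curve crosses the middle third of this shell, where $d(\cdot,\Sigma)\ge\eta$. By \eqref{basic}, we can take $\delta=c\eta$.

\medskip
\textsc{$\bullet$ Step 2: compactness.} Take curves $\sigma_j:x^-\mapsto x^+$ in $AC_{ploc}([0,1],F)$ with finite $K$-lengths $D_j\to D$, and set $\ell_j(t)=\LK({\sigma_j}_{|[0,t]})$. By Step 1, the formula $\gamma_j(\ell_j(t))=\sigma_j(t)$ defines curves $\gamma_j:[0,D_j]\to F$ with a common modulus of continuity. For these curves, \eqref{basic} becomes the speed limit
\begin{equation}\label{speed}
K\circ\gamma_j\ge c\ \text{ on }(s,t)\quad\Longrightarrow\quad d(\gamma_j(s),\gamma_j(t))\le(t-s)/c .
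\end{equation}
Given $c>0$ and $t$, let $s\le t$ be the last time at which $\gamma_j$ is in the compact set $\{x^-\}\cup(F\cap\{K\le c\})$. By \eqref{speed}, $\gamma_j(t)$ lies within distance $D_j/c$ of this set. As $c$ is arbitrary, the union of the images of the $\gamma_j$ is totally bounded. By {\bf (H1)} and Ascoli's theorem, a subsequence converges uniformly on $[0,D]$ to a curve $\gamma$. We have $\gamma(0)=x^-$ and, by equicontinuity, $\gamma(D)=\lim\gamma_j(D_j)=x^+$.

\medskip
\textsc{$\bullet$ Step 3: the limit obeys the speed limit.} Let $0<c<K(\gamma(t))$. The set $\{K>c\}$ is open, so there is a neighborhood of $t$ on which $K\circ\gamma_j>c$ for all large $j$. By \eqref{speed}, $\gamma$ is $1/c$-Lipschitz near $t$. Hence $\gamma$ is locally Lipschitz on the open set $\{t:\gamma(t)\notin\Sigma\}$, and $K(\gamma)|\dot\gamma|\le1$ a.e. on this set.

For each $a\in\Sigma$ in turn, if the curve visits $a$, make it constant between its first and last visits. The resulting curve $\bar\gamma:x^-\mapsto x^+$ is constant on finitely many disjoint closed intervals, of total length $m\ge0$. Elsewhere it coincides with $\gamma$ and avoids $\Sigma$. Thus $\bar\gamma\in\Lip_{ploc}([0,D],X)$ and
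\[
D\le\LK(\bar\gamma)\le D-m .
\]
It follows that $m=0$, that $\bar\gamma=\gamma$, and that $K(\gamma)|\dot\gamma|=1$ a.e.
\end{proof}

\section{From geodesics to heteroclinic connections}\label{secHet}

\begin{theorem}\label{heteroclinic}
Let $W:X\to[0,+\infty]$ vanish at $x^\pm$. Suppose that $K=\sqrt{2W}$ satisfies {\bf (H1--3)}, that $D:=d_K(x^-,x^+)<\infty$, and that
\begin{description}
\item[(STI)] $D<d_K(x^-,x)+d_K(x,x^+)$ for every $x\in\Sigma\setminus\{x^-,x^+\}$.
\end{description}
Then there is a locally absolutely continuous curve $\zeta:\R\to X$ with $\zeta:x^-\mapsto x^+$ and
\[
\EW(\zeta)=\inf\{\EW(\sigma)\;:\;\sigma\in AC_{ploc}(\R,X),\ \sigma:x^-\mapsto x^+\}=D .
\]
\end{theorem}

\begin{proof}
We may assume $x^-\ne x^+$. Let $\gamma$ be given by Theorem \ref{geodesic}. It avoids $\Sigma$ on $(0,D)$, by {\bf (STI)} and because it visits $x^\pm$ only once. On this interval the lower semicontinuous function $\kappa=K\circ\gamma$ is therefore locally bounded away from $0$, and it is finite a.e. Hence $\tau(t)=\int_{D/2}^t\kappa^{-2}$ is a locally Lipschitz increasing bijection from $(0,D)$ onto an open interval $J$. Set $\zeta=\gamma\circ\tau^{-1}$ on $J$, $\zeta=x^-$ to the left of $J$ and $\zeta=x^+$ to the right of $J$. Changing variables, we get
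\[
\int_\R K(\zeta)^2=\int_0^D\kappa^2\tau'=D,\qquad
\int_{\tau(s)}^{\tau(t)}K(\zeta)=\int_s^t\frac1\kappa=\int_s^t|\dot\gamma|\ge d\big(\zeta(\tau(s)),\zeta(\tau(t))\big).
\]
Thus $\zeta$ is locally absolutely continuous on $\R$, with $|\dot\zeta|\le K(\zeta)$ a.e., and $\EW(\zeta)\le\int_\R K(\zeta)^2=D$. By \eqref{young}, every competitor has action at least $D$.
\end{proof}

\begin{remark}\label{notLip}
By \eqref{young}, every minimizer satisfies $|\dot\zeta|=K(\zeta)$ a.e., so it is Lipschitz exactly when $W$ is bounded along it. The Lipschitz continuity stated in \cite[Theorem 9]{MS} can fail, and only absolute continuity is proved there. A counterexample is $X=\R$, $x^\pm=\pm1$, $K(0)=1$ and $K(x)=|1-x^2|\,|x|^{-1/2}$ for $x\neq0$.
\end{remark}

\section{Layered solutions of the planar Allen-Cahn system}\label{secDouble}

\subsection{Assumptions}
Let $a^-\ne a^+$ be zeros of $W:\R^n\to\R^+$, and set $K=\sqrt{2W}$ and $D=d_K(a^-,a^+)$. As in \cite{MS}, we assume from now on {\bf (STI)}, with $x^\pm=a^\pm$, and:
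\begin{description}
\item[(A1)] $W\in C^2$ and $\nabla^2W$ is bounded from below;
\item[(A2)] $\Sigma=\{W=0\}$ is finite;
\item[(A3)] $W\ge k^2(d(\cdot,\Sigma))$, where $k\ge0$ is continuous and $\int_0^\infty k=\infty$;
\item[(A4)] $\nabla W(x)\cdot(x-a^\pm)\ge c_0|x-a^\pm|^{p_0}$ near $a^\pm$, where $c_0>0$ and $2\le p_0<6$.
\end{description}
Let $\mathcal S$ be the set of $v\in H^1_{loc}(\R,\R^n)$ with $v(\pm\infty)=a^\pm$. We treat two cases together.
\begin{description}
\item[Symmetric case] $W\circ\mathcal R=W$ and $\mathcal Ra^-=a^+$, where $\mathcal R$ changes the sign of the first coordinate, and $\EW$ has exactly two minimizers $z^\pm$ in $\X:=\{v\in\mathcal S:v(-s)=\mathcal Rv(s)\}$. We set $Z^\pm=\{z^\pm\}$.
\item[Asymmetric case] up to translations, $\EW$ has exactly two minimizers $z^\pm$ in $\X:=\mathcal S$. We denote by $Z^\pm$ the set of translates of $z^\pm$.
\end{description}
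We set $Z=Z^-\cup Z^+$. The norm and the scalar product of $L^2(\R,\R^n)$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$, and $\dist_2$, $\dist_\infty$ stand for the $L^2$ and the uniform distance.

\subsection{The one-dimensional action}
The distance $d_K$ induces the usual topology of $\R^n$. Its balls are bounded, since $d_K(a^-,x)\ge\int_0^{d(x,\Sigma)}k$. By \eqref{young}, a curve of finite action thus has limits at $\pm\infty$, and they must lie in $\Sigma$. Theorem \ref{heteroclinic} applies with a large closed ball as $F$, and gives $\min_{\mathcal S}\EW=D$. In the symmetric case we also have $\min_\X\EW=D$: cut a minimizer at a zero of its first component and reflect the cheaper half. So the elements of $Z$ solve $z''=\nabla W(z)$, and they are the zeros of
\[
\W(v):=\EW(v)-D\quad\text{if }v\in\X,\qquad\W(v):=+\infty\quad\text{otherwise.}
\]
On $\{\W\le M\}$ both $\|v\|_\infty$ and $\|v'\|$ are bounded. For $v,w$ in this set and $\theta\in[0,1]$, we have
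\begin{gather}
\|v-w\|_\infty^2\le2\|v-w\|\,\|v'-w'\|\le C_M\|v-w\|,\label{interp}\\
\W((1-\theta)v+\theta w)\le M+\lambda\|v-w\|^2,\label{convex}
\end{gather}
where $\lambda>0$ is such that $\nabla^2W\ge-8\lambda$. By \eqref{interp} and the usual semicontinuity of $\EW$, the functional $\W$ is lower semicontinuous for the $L^2$ distance.

\begin{lemma}\label{stability}
If $\W(v_j)\to0$, then $\dist_\infty(v_j,Z)\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this for a subsequence. We may assume that $v_j(0)$ is equidistant from $a^-$ and $a^+$: this is automatic in the symmetric case, and otherwise we translate. A subsequence converges, locally uniformly and weakly in $H^1_{loc}$, to a curve $v$ of finite action, with limits $b^\pm\in\Sigma$. We let $j\to\infty$ and then $R\to\infty$ in
\[
\EW(v_j)\ge d_K(a^-,v_j(-R))+\EW(v_j,[-R,R])+d_K(v_j(R),a^+),
\]
where $\EW(\cdot,I)$ is the action on $I$. This gives $D\ge d_K(a^-,b^-)+\EW(v)+d_K(b^+,a^+)$. Since $\EW(v)\ge d_K(b^-,b^+)$, {\bf (STI)} yields $b^\pm\in\{a^-,a^+\}$. As $v(0)\notin\{a^-,a^+\}$, we have $\EW(v)>0$, which excludes $b^-=a^+$ and $b^+=a^-$. Hence $v\in Z$. The convergence is uniform on $\R$, because
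\[
\limsup_j\sup_{\pm s\ge R}d_K(v_j(s),a^\pm)\le\limsup_j\EW(v_j,\R\setminus[-R,R])\le D-\EW(v,[-R,R]),
\]
and the last quantity tends to $0$ as $R\to\infty$.
\end{proof}

The next lemma is the only place where {\bf (A4)} is used.

\begin{lemma}\label{decay}
Let $u\in C^2\cap L^\infty$ satisfy the first two lines of \eqref{system}. Then there is $h\in L^2(\R)$ such that $|u(x)-a^\pm|\le h(x_1)$ for $\pm x_1>0$. In particular $z^+-z^-\in L^2$.
\end{lemma}

\begin{proof}
We may increase $p_0$ and assume $q:=p_0/2\in(1,3)$, so that $\beta:=2/(q-1)>1$. By {\bf (A4)}, $w=|u-a^+|^2$ satisfies $\Delta w\ge2c_0w^q$ on a half-plane $\{x_1>S\}$. For $x$ in this half-plane and $R=x_1-S$, set $\psi(y)=AR^\beta(R^2-|y-x|^2)^{-\beta}$ on $B(x,R)$. Since $\beta q=\beta+2$,
\[
\Delta\psi\le4\beta(\beta+1)A^{1-q}\psi^q\le2c_0\psi^q
\]
for a large $A$ independent of $x$. The function $w-\psi$ tends to $-\infty$ at the boundary of the ball, and it has no positive maximum, since $\Delta(w-\psi)>0$ where $w>\psi$. Hence $w(x)\le A(x_1-S)^{-\beta}$, which is integrable at $+\infty$. The same argument applies at $-\infty$. For the last assertion take $u(x)=z^\pm(x_1)$.
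\end{proof}

\subsection{The admissible class}
For $u\in H^1_{loc}(\R^2,\R^n)$ we denote by $U(t)$ the trace $u(\cdot,t)$, and we define the renormalized energy
\[
\E(u):=\int_\R\Big(\frac12\|\partial_2u(\cdot,t)\|^2+\W(U(t))\Big)\d t .
\]
Writing $\E(u,I)$ for the same integral over $I$, we have
\begin{equation}\label{holder}
\|U(t)-U(s)\|^2\le2(t-s)\,\E(u,[s,t])\qquad\text{for }s<t.
\end{equation}

Every sequence in $Z^\pm$ has a subsequence which converges pointwise, either to an element of $Z^\pm$ or to a constant. In particular $\dist_\infty(Z^-,Z^+)=\dist_\infty(z^-,Z^+)>0$. Fix $\ve>0$ such that $3\ve$ is smaller than this distance and than the distance between any two points of $\Sigma$. By Lemma \ref{stability} there is $\delta>0$ such that $\{\W\le\delta\}=G^-\cup G^+$, where
\[
G^\pm:=\{v\;:\;\W(v)\le\delta,\ \dist_\infty(v,Z^\pm)\le\ve\}.
\]
By \eqref{interp}, these two sets are closed for the $L^2$ distance and $\dist_2(G^-,G^+)>0$.

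If $\E(u)<\infty$, we set $T^\pm(u)=\{t:U(t)\in G^\pm\}$. These sets are closed and disjoint, and the complement of their union has measure at most $\E(u)/\delta$. Hence, for all large $|i|$, the interval $[i,i+1]$ meets one of them, while by \eqref{holder} the interval $[i,i+2]$ does not meet both. So \emph{exactly one of them is unbounded above, and exactly one is unbounded below}. We define
\[
\A:=\{u\;:\;\E(u)<\infty,\ \inf T^-(u)=-\infty,\ \sup T^+(u)=+\infty\}.
\]
Since $Z^\pm\subset G^\pm$,
\begin{equation}\label{contains}
\E(u)<\infty\ \text{ and }\lim_{t\to\pm\infty}\dist_2(U(t),Z^\pm)=0\quad\Longrightarrow\quad u\in\A .
\end{equation}
In particular $\A$ is not empty: by Lemma \ref{decay} and \eqref{convex}, one can go from $z^-$ to $z^+$ along a segment in unit time.

\subsection{Existence of a minimizer}

\begin{prop}\label{existence}
The energy $\E$ attains its minimum on $\A$.
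\end{prop}

\begin{proof}
\textsc{$\bullet$ Step 1: choice of the origin.} Let $(u_j)$ be a minimizing sequence, $T_j^\pm=T^\pm(u_j)$ and $B=\sup_j\E(u_j)/\delta$. The function $t\mapsto\int_0^t(\mathbf 1_{T_j^+}-\mathbf 1_{T_j^-})$ tends to $+\infty$ at both ends of $\R$. We translate $u_j$ in $x_2$ so that its minimum is attained at $0$. Then $T_j^+$ fills at least as much of any interval $(0,R)$ as $T_j^-$ does, and the opposite holds on $(-R,0)$. Therefore
\begin{equation}\label{majority}
|T_j^+\cap(0,R)|\ge\frac{R-B}2\quad\text{and}\quad|T_j^-\cap(-R,0)|\ge\frac{R-B}2\qquad\text{for all }R>0.
\end{equation}
Pick $t_j\in T_j^+\cap(0,B+1)$. After a translation in $x_1$ in the asymmetric case, we have $\|U_j(t_j)-z^+\|_\infty\le2\ve$.

\medskip
\textsc{$\bullet$ Step 2: passage to the limit.} By \eqref{holder} and the energy bound, $(u_j)$ is bounded in $H^1_{loc}$. Along a subsequence, $t_j\to t_*$, $u_j\rightharpoonup u$ in $H^1_{loc}$ with $\partial_2u\in L^2(\R^2)$, and $U_j(t)\to U(t)$ in $L^2_{loc}$, locally uniformly in $t$. In particular $\|U(t_*)-z^+\|_\infty\le2\ve$. If $U(t)$ has finite action, its limits at $\pm\infty$ lie in $\Sigma$. They are within $2\ve$ of $a^\pm$, because $U(t)-U(t_*)\in L^2$, and so $U(t)\in\X$. The semicontinuity of $\EW$ thus gives $\W(U(t))\le\liminf_j\W(U_j(t))$ for every $t$. By Fatou's lemma, $\E(u)\le\inf_\A\E$.

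\medskip
\textsc{$\bullet$ Step 3: the limit is admissible.} Let $t\in T_j^+$ for infinitely many $j$. Then $\W(U(t))\le\delta$, and $U(t)$ is within uniform distance $\ve$ of a pointwise limit of elements of $Z^+$. This limit is not constant, as $|a^+-a^-|>2\ve$, so it belongs to $Z^+$ and $t\in T^+(u)$. The same holds for $T^-$. By Fatou's lemma for the upper limit of sets, $T^\pm(u)$ satisfy \eqref{majority}. Hence $u\in\A$.
\end{proof}

\subsection{Boundedness and regularity}
From now on $u$ is a minimizer of $\E$ on $\A$, and $f(t):=\W(U(t))$. This function is integrable and lower semicontinuous.

\begin{lemma}\label{bounded}
The function $f$ is bounded and tends to $0$ at $\pm\infty$.
\end{lemma}

\begin{proof}
For $M>0$, let $(s,t)$ be a component of the open set $\{f>M\}$. It is bounded, and $f(s),f(t)\le M$. Replace $U$ on $[s,t]$ by the affine interpolation of $U(s)$ and $U(t)$. This does not increase the kinetic energy, so minimality, \eqref{convex} and \eqref{holder} give
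\begin{equation}\label{chord}
\int_s^t(f-M)\le\lambda(t-s)\|U(t)-U(s)\|^2\le C(t-s)^2,\qquad C:=2\lambda\E(u).
\end{equation}
Fix $m>0$ and a component $I$ of $\{f>m\}$. For $M\ge m$ set $\phi(M)=\int_I(f-M)_+$. This is a Lipschitz function, with $-\phi'(M)=|I\cap\{f>M\}|$ a.e. Summing \eqref{chord} over the components contained in $I$ yields $\phi\le C(\phi')^2$. Thus $(\sqrt\phi)'\le-1/(2\sqrt C)$ a.e. as long as $\phi>0$, and $\phi$ vanishes at $m+2\sqrt{C\phi(m)}$. Since $f$ is lower semicontinuous,
\[
\sup_If\le m+2\Big(C\int_If\Big)^{1/2}.
\]
As $f\in L^1$, it follows that $f$ is bounded and exceeds $2m$ on only finitely many of the bounded intervals $I$. Since $m$ is arbitrary, the lemma is proved.
\end{proof}

\begin{corollary}\label{solution}
The map $u$ is a bounded $C^2$ solution of $\Delta u=\nabla W(u)$, and $\dist_\infty(U(t),Z^\pm)\to0$ as $t\to\pm\infty$. If $U(t)$ converges uniformly to an element of $Z^\pm$ as $t\to\pm\infty$, then $u$ solves \eqref{system}.
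\end{corollary}

\begin{proof}
Since $f$ is bounded, so is $u$. We can therefore differentiate the energy along compactly supported variations, and get $\int\nabla u\cdot\nabla\psi+\nabla W(u)\cdot\psi=0$ for every test function $\psi$. In the symmetric case this is first obtained when $\psi=\psi^*$, where $\psi^*(x)=\mathcal R\psi(-x_1,x_2)$; this is enough, because the integral takes the same value at $\psi$ and at $(\psi+\psi^*)/2$. Interior $W^{2,p}$ and Schauder estimates give $u\in C^2$.

For large $\pm t$ we have $f(t)\le\delta$, hence $U(t)\in G^\pm$, and Lemma \ref{stability} gives the second assertion. Finally, $U$ is continuous for the uniform distance, by \eqref{interp} and \eqref{holder}. If it has limits at $\pm\infty$, then $\{U(t)\}_{t\in\R}$ is a subset of $\mathcal S$ which is totally bounded for this distance. Its elements therefore tend to $a^\pm$ uniformly in $t$.
\end{proof}

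\section{Symmetric case: the theorem of Alama, Bronsard and Gui}\label{secSym}

\begin{theorem}\label{ABG}
In the symmetric case, under {\bf (A1--4)} and {\bf (STI)}, the system \eqref{system} has a solution $u\in C^2(\R^2,\R^n)$ with $c^\pm=0$. It minimizes $\E$ among the maps with $u(-x_1,x_2)=\mathcal Ru(x_1,x_2)$ such that
\begin{equation}\label{BCsym}
U(t)-z^+\in L^2\ \text{ for a.e. }t,\qquad\lim_{t\to\pm\infty}\|U(t)-z^\pm\|=0 .
\end{equation}
\end{theorem}

\begin{proof}
Here $Z^\pm=\{z^\pm\}$, so the minimizer $u$ solves \eqref{system} by Corollary \ref{solution}. It satisfies \eqref{BCsym} by Lemma \ref{decay} and dominated convergence. By \eqref{contains}, every competitor of finite energy belongs to $\A$.
\end{proof}

\begin{remark}
The minimization in \cite{MS} also takes place in a space of symmetric maps, but the formulas there only require the first component to be odd. This gives the same theorem. Indeed, reflecting either half of such a map produces two fully symmetric maps, whose energies average to its own. In dimension two, this extends the minimality of $u$ to the larger class. In dimension one, it shows that a minimizer in the larger class agrees with a minimizer in $\X$ on a half-line, hence everywhere, by uniqueness for $z''=\nabla W(z)$.
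\end{remark}

\section{Asymmetric case: the theorem of Schatzman}\label{secAsym}

Without symmetry we must prevent $U(t)$ from drifting along $Z^\pm$. As in \cite{Sch,MS}, we assume:
\begin{description}
\item[(Spec)] for $z=z^\pm$, the number $0$ is a simple eigenvalue, isolated in the spectrum, of the operator $A(z)w=-w''+\nabla^2W(z)w$ on $L^2(\R,\R^n)$, with domain $H^2$.
\end{description}

\begin{theorem}\label{Schatzman}
In the asymmetric case, under {\bf (A1--4)}, {\bf (STI)} and {\bf (Spec)}, the system \eqref{system} has a solution $u\in C^2(\R^2,\R^n)$ for some $c^\pm\in\R$. It minimizes $\E$ among the maps such that
\begin{equation}\label{BCasym}
U(t)-z^+\in L^2\ \text{ for a.e. }t,\qquad\lim_{t\to\pm\infty}\dist_2(U(t),Z^\pm)=0 .
\end{equation}
\end{theorem}

The spectral assumption enters through the following estimate.

\begin{lemma}\label{coercive}
There is $C$ such that $\dist_2(v,Z)^2\le C\,\W(v)$ whenever $\W(v)$ is small enough.
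\end{lemma}

\begin{proof}
By Lemma \ref{stability} and translation invariance, it suffices to consider $v\in\mathcal S$ of finite action with $\|v-z\|_\infty$ small, where $z\in\{z^-,z^+\}$. The quadratic form $Q$ of $A(z)$ is nonnegative on $H^1$, because $z$ is a minimizer. Since $z'''=\nabla^2W(z)z'\in L^2$, the function $z'$ lies in $H^2$ and spans the kernel. Fix $\varphi\in C_c^\infty(\R,\R^n)$ with $\|\varphi-z'\|\le\|z'\|/2$. If $(w,\varphi)=0$, then $|(w,z')|\le\|w\|\,\|z'\|/2$. So {\bf (Spec)} provides $c>0$ such that
\[
Q(w)\ge4c\|w\|^2\qquad\text{for all }w\in H^1\text{ with }(w,\varphi)=0.
\]
Taking $w(s)=R^{-1/2}\chi(\pm s/R)\xi$, with $\chi\in C_c^\infty(1,2)$, $\xi\in\R^n$ and $R\to\infty$, we find $\nabla^2W(a^\pm)\ge4c$. Hence every curve of finite action in $\mathcal S$ belongs to $z+H^1$. By Taylor's formula, in which the linear term vanishes because $z''=\nabla W(z)$, there is $\rho>0$ such that
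\begin{equation}\label{taylor}
\W(z+w)\ge\tfrac12Q(w)-c\|w\|^2\ge c\|w\|^2\qquad\text{if }w\in H^1,\ (w,\varphi)=0,\ \|w\|_\infty\le\rho .
\end{equation}
The function $m\mapsto(z(\cdot+m)-z,\varphi)$ vanishes at $0$, with derivative $(z',\varphi)>0$. Choose $\eta>0$ such that it has opposite signs at $\pm\eta$ and $\eta\|z'\|_\infty\le\rho/2$. If $\|v-z\|_\infty$ is small enough, then $m\mapsto(v(\cdot+m)-z,\varphi)$ also has opposite signs at $\pm\eta$, so it vanishes at some $m\in(-\eta,\eta)$. We conclude by applying \eqref{taylor} to $w=v(\cdot+m)-z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Schatzman}]
Let $u$ be the minimizer of Section \ref{secDouble} and set $e(t)=\E(u,[t,\infty))$. For large $t$, Lemmas \ref{bounded} and \ref{coercive} give $z\in Z$ with $\|U(t)-z\|^2\le2Cf(t)$. We have $z\in Z^+$, since $U(t)\in G^+$ and $f(t)\to0$. Consider the element of $\A$ which follows $U$ up to time $t$, then reaches $z$ along a segment in unit time, and stays there. Minimality and \eqref{convex} yield, for a.e. large $t$,
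\[
e(t)\le f(t)+\big(\tfrac12+\lambda\big)\|U(t)-z\|^2\le C'f(t)\le-C'e'(t).
\]
Hence $e$ decays exponentially. Summing the square roots of \eqref{holder} over unit intervals, we see that $U(t)$ has a limit for the $L^2$ distance as $t\to+\infty$. This limit lies in $G^+$ and is a zero of $\W$, so it belongs to $Z^+$. The convergence is uniform by \eqref{interp}. The same argument applies at $-\infty$. Thus $u$ satisfies \eqref{BCasym}, and it solves \eqref{system} by Corollary \ref{solution}. By \eqref{contains}, every competitor of finite energy belongs to $\A$.
\end{proof}

\end{document}
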